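\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Constant Price of Anarchy on General Networks,\\ without Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A resource-aware cost-sharing protocol knows the network, but each edge sees only its own users. Good price of anarchy bounds for such protocols have required either a special topology or cost functions of a special shape. Gkatzelis, Kollias, Sgouritsa and Tan handled arbitrary costs on series-parallel networks by adding a prediction of the number of players, and asked what can be done on general networks.

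We show that, for symmetric games on general networks, the answer is governed by the growth rate of the costs, and that predictions are neither needed nor sufficient. If doubling a load multiplies its cost by at most $2^d$, then every network, and indeed every symmetric congestion game, has a randomized protocol whose expected price of anarchy is bounded by a constant depending only on $d$. The protocol uses no prediction, and a pure equilibrium exists for every outcome of its coins. Conversely, on one fixed acyclic network with convex costs, every stable protocol has price of anarchy $2^{\Omega(d)}$, even if it is randomized and is told the number of players to within two. Without a growth condition, therefore, no bound in terms of the prediction error and the number of players is possible.
\end{abstract}

\section{Introduction}

We study network cost-sharing games in which an unknown number $n$ of players each choose a path from a common source to a common sink. An edge $e$ with $\ell$ users costs $c_e(\ell)$, and a protocol fixed in advance decides what each of these users pays. The designer wants a pure Nash equilibrium to exist, and wants every equilibrium to be nearly optimal. The obstacle is informational. The optimal routing may change completely with $n$, while an edge observes only the players who chose it.

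This is the \emph{resource-aware} model of \cite{CS16,CGS17}. A constant price of anarchy is known for concave costs on acyclic networks and for convex costs on series-parallel networks \cite{CGLS20}. Many natural costs are neither concave nor convex. Examples are a start-up cost plus a quadratic term, and capacity bought in fixed increments. Positive results for such mixed costs have relied on information about the players and on a simple topology. In particular, Gkatzelis, Kollias, Sgouritsa and Tan \cite{GKST22} use a prediction $\hat n$ with error $\delta=|n-\hat n|$ to obtain a price of anarchy of $\min\{4(\delta+1),4n\}$ on series-parallel networks. They explain why their method breaks down on the Braess network, and single out more general combinations of networks and costs as the main open direction. This leads to the question we address:

\begin{center}
\emph{For which cost functions can a decentralized protocol be efficient on every network,\\ and what does it need to know about the demand?}
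\end{center}

\subsection{Our Results}

Call a nondecreasing cost function \emph{$d$-doubling} if $c(2\ell)\le 2^d c(\ell)$ for all $\ell\ge1$. Every subadditive function, and hence every concave function, is $1$-doubling. Every polynomial of degree $d$ with nonnegative coefficients and a start-up cost is $d$-doubling. The class is closed under sums, minima and maxima.

\paragraph{Games with Doubling Costs over General Networks (Section~\ref{sec:upper}).}
Our main result, Theorem~\ref{thm:main}, is a randomized protocol with expected price of anarchy at most $C_d$ for all $d$-doubling costs. The constant does not depend on the network or on the set of players. The network may be directed or undirected, and paths may be replaced by an arbitrary common family of strategies. To our knowledge, no bound independent of $n$ was known on general networks for a class of costs that mixes economies and diseconomies of scale. The result extends to any fixed number of source--sink pairs.

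The protocol makes the players produce a prediction and deliver it. A few players are drawn to one fixed path, where their random labels reveal an estimate of $n$. Every other edge in use must learn \emph{exactly the same} estimate, although it may carry only a constant number of players. We encode the estimate in the gap between the labels of two players, and use infinitesimal charges to make every wrong encoding unstable. Players who have carried the estimate to their edges are then confined to random paths of the corresponding optimal solution.

\paragraph{Games with General Costs beyond Series-Parallel Networks (Section~\ref{sec:lower}).}
Theorem~\ref{thm:lower} shows that the growth condition cannot be dropped, and that predictions do not replace it. On a fixed directed acyclic network with $20$ edges and positive convex costs, every stable protocol has an unbounded price of anarchy. This holds with overcharging, with randomization, and under the promise that $2\le n\le5$. Thus the guarantee of \cite{GKST22} has no extension to general directed networks, whatever function of $\delta$ and $n$ is allowed. For $d$-doubling costs the lower bound is $\Omega(2^{d/4})$.

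\subsection{Related Work}

The design of cost-sharing protocols for good equilibria was initiated by Chen, Roughgarden and Valiant \cite{CRV10}. For parallel links, Christodoulou, Gkatzelis and Sgouritsa \cite{CGS17} gave resource-aware protocols for convex and for concave costs, and an $\Omega(\sqrt n)$ lower bound for general costs. Christodoulou et al.\ \cite{CGLS20} obtained $2+\eps$ for concave costs on acyclic networks. They also proved an $\Omega(n)$ lower bound for convex costs on acyclic networks when overcharging is forbidden; Theorem~\ref{thm:lower} allows overcharging. Gkatzelis, Pountourakis and Sgouritsa \cite{GPS21} treated parallel links with $c(\ell+1)/c(\ell)=O(1)$, a weaker condition than ours. They achieve a constant when two participants are known, and a logarithmic bound when participation probabilities are known.

When $c(\ell)/\ell$ is a polynomial with nonnegative coefficients, equal sharing already has a constant price of anarchy \cite{ADGMS11}, but this excludes start-up costs. Recent work on coordination mechanisms with predictions \cite{CCSV25,CCSV26} also concerns such latency functions. Unbounded inefficiency outside series-parallel networks was known for equal sharing with capacities \cite{FR12,HHO21}, and an unbounded lower bound was known for protocols that do not know the network \cite{KS14}. Our lower bound applies to protocols tailored to the instance.

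We borrow several ideas. Tiny charges that make players travel together appear in the Never-Walk-Alone protocol of \cite{CGLS20}, and special roles for some players appear as the enforcers of \cite{GPS21}. Destabilizing unwanted outcomes is a basic theme of Nash implementation \cite{Mas99}. Estimating a cardinality from an order statistic is standard in streaming \cite{BJKST02}, sending information through time gaps recalls timing channels \cite{AV96}, and sampling the paths of an optimal solution is randomized rounding \cite{RT87}. Ramsey's theorem was used against cost-sharing protocols in \cite{CS16}.

\section{Preliminaries}

There is a set $E$ of $m$ edges and a nonempty family $\cP\subseteq 2^E$ of \emph{paths}, none of which contains another. The simple $s$--$t$ paths of any graph form such a family, and Section~\ref{sec:upper} uses no other property. Each edge has a nondecreasing cost $c_e:\mathbb N\to\mathbb R_{\ge0}$ with $c_e(0)=0$. The players are an unknown nonempty subset $N$ of a finite universe $\cN$, and $n=|N|$. Each player chooses one path. We write $\OPT(n)$ for the minimum of $\sum_e c_e(\ell_e)$ over all profiles of $n$ players, where $\ell_e$ is the load of $e$.

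\paragraph{Cost-Sharing Protocol.}
A resource-aware protocol specifies a share $\xi_e(i,S)\ge0$ for every edge $e$, user set $S\subseteq\cN$ and $i\in S$, subject to $\sum_{i\in S}\xi_e(i,S)\ge c_e(|S|)$. The shares may depend on $\cP$, on all cost functions, and on a prediction if there is one. As in \cite{CGS17,CGLS20,GPS21,GKST22}, overcharging is allowed and counts toward the social cost. That is, the social cost $\hat c(\mathbf p)$ of a profile $\mathbf p$ is the sum of all shares.

\paragraph{Stability and Price of Anarchy (PoA).}
An \emph{equilibrium} is a pure profile in which no player can reduce her total share by changing her path. A protocol is \emph{stable} if an equilibrium exists for every $N$. A \emph{randomized} protocol is a distribution over protocols, and we call it stable if all of these protocols are stable. The set $N$ is fixed before the protocol is drawn, and the worst equilibrium is selected afterwards. The PoA is at most $\rho$ if, for every $N$,
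\[
\E\Big[\max_{\mathbf p\text{ equilibrium}}\hat c(\mathbf p)\Big]\le\rho\cdot\OPT(|N|).
\]

\paragraph{Doubling Costs.}
Throughout, $d\ge1$ is an integer. A $d$-doubling function satisfies
\begin{equation}\label{eq:growth}
c(y)\le 2^d\max\{1,y/x\}^d\,c(x)\quad(x\ge1),\qquad\qquad c(x+y)\le2^d\big(c(x)+c(y)\big).
\end{equation}
If all edge costs are $d$-doubling, then so is $\OPT(\cdot)$, since we can duplicate every player.

\section{Games with Doubling Costs over General Networks}\label{sec:upper}

\begin{theorem}\label{thm:main}
For every $d$ there is a constant $C_d$ with the following property. For every path family, all $d$-doubling costs and every finite universe of players, there is a stable randomized resource-aware protocol with PoA at most $C_d$.
\end{theorem}

In this section, constants hidden in $O(\cdot)$ depend only on $d$. If $\OPT(1)=0$, some path is free at every load. It then suffices to charge $0$ on its edges and $c_e(|S|)+1$ elsewhere. Otherwise, scale the costs so that $\OPT(1)=m$, and add $1$ to every $c_e(\ell)$ with $\ell\ge1$. This preserves $d$-doubling and at most doubles each optimum. We may thus assume that
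\[
w_e:=c_e(1)\ge1\quad\text{for all }e.
\]
Write $w(A)=\sum_{e\in A}w_e$, and fix a path $P_0$ of minimum weight, so that $w(P_0)=\OPT(1)$. We use the parameters
\[
\eps=\tfrac1{2d},\qquad b=5d+6,\qquad h=8db,\qquad
\kappa(t)=\lfloor(1-\eps)\log_2(1/t)\rfloor,\qquad \nu_k=\lceil2^{k/(1-\eps)}\rceil .
\]
An integer $k\ge0$, called a \emph{signal}, will stand for the estimate $n\approx\nu_k$.

We first describe a centralized algorithm that divides the players into parties (Section~\ref{sec:alg}). Each edge simulates this algorithm on its own users to compute their shares (Section~\ref{sec:mech}). We then show that equilibria exist and reproduce the centralized parties (Section~\ref{sec:eq}), and we bound their cost (Section~\ref{sec:poa}).

\subsection{Party Formation Algorithm}\label{sec:alg}

\paragraph{Labels.}
Every $i\in\cN$ independently receives a \emph{time} $t_i$, uniform in $(0,1)$, and an independent \emph{type}:
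\[
\text{host }(\tfrac1{10}),\qquad\text{opener }(\tfrac2{10}),\qquad\text{timer }(\tfrac3{10}),\qquad\text{checker }(\tfrac3{10}),\qquad\text{herald }(\tfrac1{10}).
\]
Times are only labels; the game is simultaneous. We discard the null event that two times coincide. Players other than hosts are \emph{riders}. A herald $i$ also has a \emph{guess} $\kappa(t_i)+a_i$, where $a_i$ is independent and $\Pr[a_i=j]=\frac1{(j+1)(j+2)}$ for $j\ge0$.

\paragraph{Algorithm Definition.}
The input is a set $S$ of players containing a host. Each host begins a \emph{party}, which is \emph{empty} as long as it has no riders. A run is either \emph{rooted} or \emph{unrooted}. In a rooted run, the party of the earliest host is the \emph{root} and is treated separately.

Riders are processed in order of time. Each receives offers from the parties and joins the party with the lowest offer, if there is any offer. Parties change state as follows.
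\begin{itemize}
\item The root becomes \emph{informed} when its $h$-th checker joins. Its signal is $\kappa(t)$, where $t$ is the time of that checker.
\item An empty non-root party joined by a herald becomes informed, and its signal is her guess.
\item An empty non-root party joined by an opener $v$ becomes \emph{open}. When a timer $u$ joins, it becomes \emph{paired}, with \emph{level} $g(v,u)=\lceil\log_2(1/(t_u-t_v))\rceil$. When a checker then joins, it becomes informed, and its signal is this level.
\end{itemize}
An informed party keeps its signal forever. The value of the offer to a rider $r$ is given by the following table, where a dash means that no offer is made.
\begin{center}
\begin{tabular}{lcccc}
\toprule
State of the party & opener & timer & checker & herald\\
\midrule
root, not yet informed & $-\infty$ & $-\infty$ & $-\infty$ & $-\infty$\\
empty, non-root & $0$ & -- & -- & $0$\\
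open, with opener $v$ & -- & $g(v,r)$ & -- & --\\
paired, with level $g$ & -- & -- & $-g$ & --\\
informed, with signal $k$ & $\frac12$ & $k+\frac12$ & $-k+\frac12$ & $\frac12$ if her guess is $k$, else $-\frac12$\\
\bottomrule
\end{tabular}
\end{center}
Formally, an offer is the tuple (value, indicator of being the root, number of riders, $t$), and offers are compared lexicographically. Here $t$ is the time of the opener for an open or paired party, and the time of the host otherwise. Thus different parties make different offers, and a party's offer depends only on its own state and on $r$. The \emph{signal of a run} is the signal of the first party to become informed; it is undefined if there is no such party.

\paragraph{The Role of the Types.}
Once the root has a signal $K$, a timer joins an open party only if the resulting level is at most $K$. A checker joins a paired party only if its level is at least $K$. Together they certify $K$ without error. When $\nu_K\approx n$, the gap $2^{-K}\approx n^{\eps-1}$ is much larger than the spacing $1/n$ between players. For this reason all parties can be served even if the estimate is fairly inaccurate. The price is that about $n^\eps$ riders arrive before the first such gap has elapsed, and these are too many for $P_0$. Heralds quickly provide another informed party to absorb them.

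\medskip
Suppose that $N$ contains a host, and let $x_0$ be the earliest one. The \emph{global} run is the rooted run on $N$. Every rider joins a party in this run, since the root always makes an offer. Call $S\subseteq N$ \emph{closed} if it is a union of global parties, hosts included. A run on a closed set $S$ is understood to be rooted exactly when $x_0\in S$.

\begin{lemma}\label{lem:runs}
\begin{enumerate}
\item[(a)] If any global party is informed, then the root is informed, and all informed global parties have the root's signal $K$.
\item[(b)] The run on a closed set forms exactly the global parties contained in that set. Moreover, its state just before any given time depends only on the hosts and on the earlier riders.
\item[(c)] Let $S$ be closed and let $x\ne x_0$ be a host in $N\setminus S$. Adding $x$ to $S$ changes neither the existence nor the value of the signal of the run.
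\end{enumerate}
\end{lemma}

\begin{proof}
(a) The root takes all riders until it is informed. Afterwards every rider compares other offers with the root's. So a herald joins an empty party only if her guess is $K$, a timer creates only levels $g\le K$, and a checker confirms only levels $g\ge K$.

(b) We use induction on the riders. When a rider of the closed set is processed, all parties present are in their global states. Her global party is present and makes the lowest offer among all global parties, so she joins it. The second statement is immediate from the algorithm.

(c) In a rooted run, the history of the root until it is informed does not depend on the other hosts. Now consider an unrooted run on $S$, up to the moment at which a party is first informed. By (b), every opener and every herald in this period joins an empty party. With an additional host, an empty party is still available to each of them. The choices of timers and checkers among open and paired parties depend only on the riders in those parties. By induction, the same groups of riders form, possibly with different hosts. Hence the first signal, or its absence, is the same.
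\end{proof}

\subsection{Cost-Sharing Mechanism}\label{sec:mech}

\paragraph{Routes.}
For every $k\ge0$, fix an optimal profile for $\nu_k$ players. Every host $x$ independently draws $R_k(x)$ uniformly from the $\nu_k$ paths of this profile, counted with multiplicity. Let $M_k=(2\nu_k^2)^{d+1}$. The \emph{route} $Q_k(x)$ is a path $Q$ minimizing
\[
w\big(Q\cap R_k(x)\big)+M_k\,w\big(Q\setminus R_k(x)\big).
\]
This adjustment removes extremely cheap shortcuts. It is what makes our bound independent of the size of the network.

\begin{lemma}\label{lem:route}
Let $Q=Q_k(x)$ and $R=R_k(x)$. Then $w(Q)\le\OPT(\nu_k)$ and $w(Q\setminus R)\le\OPT(\nu_k)/M_k$. Moreover, $w(Q\setminus P)\le M_k\,w(P\setminus Q)$ for every path $P$.
\end{lemma}

\begin{proof}
The objective value of $R$ is $w(R)\le\OPT(\nu_k)$, which gives the first two bounds. For the third, compare the objective values of $Q$ and $P$ and cancel their common edges. Every remaining edge $e$ contributes between $w_e$ and $M_kw_e$.
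\end{proof}

\paragraph{Small and Large Charges.}
Once the labels are drawn, only finitely many offers and signals can occur in runs on subsets of $\cN$. Add a symbol $\top$, larger than every offer. Choose numbers $\tau(o)\in(0,1/(m|\cN|))$ such that $\tau(o')>m\,\tau(o)$ whenever $o'>o$. Let $Y_0$ exceed $2c_e(|\cN|)+2w_e+M_k^2w_e$ for every edge $e$ and every signal $k$ that can occur. Set $Y_j=4mY_{j-1}$ for $j=1,2,3$.

\paragraph{Shares.}
Let $S$ be the set of users of $e$. If $S$ contains no host, each user pays $c_e(|S|)$ when $e\in P_0$, and $Y_1$ when $e\notin P_0$. Otherwise $e$ runs the algorithm on $S$, rooted if and only if $e\in P_0$. The signal of this run is the \emph{signal of $e$}. A host $x$ is \emph{at home} on $e$ if $e$ has a signal $k$ and $e\in Q_k(x)$.

The riders pay as follows. If $e\in P_0$, the earliest checker pays $c_e(|S|)$. A checker who receives no offer pays $Y_1$. Every other rider pays $\tau(o)$, where $o$ is the offer she accepted, or $\top$ if she received none.

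Each host pays the sum of the following three charges.
\begin{itemize}
\item \emph{Fee.} The earliest host pays $w_e$ if $e\in P_0$, and $2w_e$ otherwise.
\item \emph{Cost.} If $e\in P_0$ and $S$ has no checker, the latest host pays $c_e(|S|)-w_e$. If $e\notin P_0$ has a signal, the host of the first informed party pays $c_e(|S|)$.
\item \emph{Penalty.} This applies only to a host $x$ who is not at home.
\begin{itemize}
\item If $e\notin P_0$, she pays $Y_3$ when $S$ contains a rider, and $Y_1$ when it does not.
\item If $e\in P_0$, she is penalized only when she is not the earliest host, $e$ has a signal $k$, and $|S|\le\nu_k^2$. She then pays $Y_2$ if her party is informed, and $M_k^2w_e$ if it is not.
\end{itemize}
\end{itemize}
These shares depend only on $e$, $S$ and the random choices. They cover $c_e(|S|)$ in every case: on an edge outside $P_0$ that has a host but no signal, the penalties do so. We will repeatedly use that a player who pays none of $Y_j,\dots,Y_3$ pays less than $Y_j$ in total.

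\subsection{Stability and the Structure of Equilibria}\label{sec:eq}

Fix any outcome of the random choices. If $N$ has no host, the only equilibrium has everyone on $P_0$, since every other path costs at least $Y_1$. In the rest of this subsection, $N$ has a host, $x_0$ is the earliest host, and $K$ is the signal of the global run if it is defined.

\begin{lemma}\label{lem:anchor}
In every equilibrium, $x_0$ uses $P_0$.
\end{lemma}

\begin{proof}
Let $P$ be the path of $x_0$. A rider other than a checker can pay less than $1$ by using $P$. On an edge without a host she would pay at least $1$. So in equilibrium, an edge without a host is either unused or used only by checkers.

Suppose that $P\ne P_0$ and that $x_0$ moves to $P_0$. On each $e\in P_0\setminus P$ she is the earliest host and pays no penalty. Her cost charge there is also zero, because there is another host, or there is a checker, or she is alone. So she pays $w(P_0\setminus P)\le w(P\setminus P_0)$ on the new edges. She saves at least $2w(P\setminus P_0)>0$, which is a contradiction.
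\end{proof}

Say that a rider \emph{follows} if she uses the path of the host of her global party.

\begin{lemma}\label{lem:follow}
Suppose that $x_0$ uses $P_0$ and that all riders earlier than $r$ follow. Then following is the unique best response of $r$.
\end{lemma}

\begin{proof}
If $r$ is the earliest checker of $N$, then she and all earlier riders belong to the root. On an edge outside $P_0$ she finds either no host or only empty parties, so she pays $Y_1$. On $P_0$ she pays less than $Y_1$ in total.

Otherwise, $r$ is not the earliest checker on any edge of $P_0$, since the earliest checker of $N$, if she precedes $r$, uses all of them. Let $o$ be the offer that $r$ accepts in the global run, and let $P$ be her host's path. By Lemma~\ref{lem:runs}(b), when an edge processes $r$, its parties are in their global states. Thus $r$ pays $\tau(o)$ on each edge of $P$, and at most $m\tau(o)$ in total. On any other edge her own party is absent, so she pays $Y_1$ or $\tau(o')$ for some $o'>o$. Both exceed $m\tau(o)$, and every other path contains such an edge.
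\end{proof}

In every equilibrium, therefore, all riders follow and the user set of every edge is closed. By Lemma~\ref{lem:runs}, every edge signal equals $K$, and no single host other than $x_0$ can change the signal of an edge by entering it.

\begin{lemma}\label{lem:structure}
In every equilibrium, nobody pays $Y_1$, $Y_2$ or $Y_3$. If $K$ is undefined, everyone uses $P_0$. Otherwise each host $x$ uses only edges of $P_0\cup Q_K(x)$. If in addition $n\le\nu_K^2$, then each host $x\ne x_0$ whose global party is informed uses exactly $Q_K(x)$.
\end{lemma}

\begin{proof}
Riders follow, so they always find a host and an offer and never pay $Y_1$. We exclude the three penalties of the hosts in turn.

A host paying $Y_3$ would gain by moving to $P_0$, where $Y_3$ is never charged. Consequently, every edge outside $P_0$ that has a rider has signal $K$.

Suppose that a host $x$ pays $Y_2$, so that $K$ is defined, and let her move to $Q_K(x)$. By Lemma~\ref{lem:runs}(c), she is at home on each edge of this route that lies in $P_0$ or has a rider. On its other edges her penalty is $Y_1$. Hence she gains.

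Finally, suppose that $x$ pays $Y_1$. She then uses an edge without riders, so her global party is empty. If she moves to $P_0$, the user sets of its edges are still closed, and her party is still empty there. She avoids all three large penalties, and gains.

It follows that every host is at home on all her edges outside $P_0$. If $n\le\nu_K^2$, a host $x\neq x_0$ with an informed party is also at home on her edges in $P_0$, since she does not pay $Y_2$. Her path is then contained in $Q_K(x)$, and hence equal to it.
\end{proof}

\begin{lemma}\label{lem:stable}
An equilibrium exists.
\end{lemma}

\begin{proof}
If $K$ is undefined or $n>\nu_K^2$, put everyone on $P_0$. Nobody pays a penalty, and each player pays less than $Y_1$. A deviating player would be alone on an edge outside $P_0$ and would pay at least $Y_1$.

Now let $n\le\nu_K^2$. Put $x_0$ on $P_0$, and put every other host $x$ with an informed global party on $Q_K(x)$. Let $F$ be the set of edges outside $P_0$ used so far. Process the remaining hosts in order of time. Each such host $x$ takes a path in $P_0\cup(F\cap Q_K(x))$ of minimum \emph{nominal price}. The nominal price of an edge $e$ is
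\begin{itemize}
\item $M_K^2w_e$ if $e\in P_0\setminus Q_K(x)$;
\item $2w_e$ if $e\in F$ and no earlier host uses $e$;
\item $0$ otherwise.
\end{itemize}
Finally, let all riders follow. By Lemma~\ref{lem:follow}, they have no profitable deviation.

All edges of $P_0\cup F$ have signal $K$, and all other edges are unused. Every edge of $P_0$ has a checker. So $x_0$ pays $w_e$ on each edge of $P_0$ and would pay at least $2w_e$ on any other edge; she does not deviate. For any other host $x$, Lemma~\ref{lem:runs}(c) shows that entering an edge outside $P_0\cup(F\cap Q_K(x))$ costs at least $Y_1$. Such deviations are unprofitable.

A host with an uninformed party pays exactly the nominal price on her path. On any other permitted edge she would pay at least the nominal price. So she does not deviate.

A host $x\ne x_0$ with an informed party pays at most $2w_e+c_e(n)\le M_Kw_e$ on each edge $e$ of $Q=Q_K(x)$, by \eqref{eq:growth}. On each edge $e\notin Q$ she would pay at least $M_K^2w_e$. A move to $P$ thus saves at most $M_Kw(Q\setminus P)$ and costs at least $M_K^2w(P\setminus Q)$. By Lemma~\ref{lem:route}, it is not profitable.
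\end{proof}

\subsection{Bounding the Price of Anarchy}\label{sec:poa}

Fix $N$. Let $t^*$ be the time of the $h$-th checker of $N$, with $t^*=1$ if there is none. Put $K=\kappa(t^*)$, $\nu=\nu_K$ and $\Delta=2^{-K}$. This agrees with the earlier meaning of $K$ whenever the root is informed. We have
\[
\frac1{4t^*}\le\nu\le\frac2{t^*},\qquad (t^*)^{1-\eps}\le\Delta<2(t^*)^{1-\eps}.
\]
For $0<s<1$, a union bound gives $\Pr[t^*\le s]\le(ns)^h$. The number $Z$ of checkers with time at most $s$ is binomial with mean $0.3ns$, so $\Pr[t^*>s]\le2^h\,\E[2^{-Z}]\le2^he^{-0.15ns}$. It follows that
\begin{equation}\label{eq:moments}
\E\big[\max\{\nu/n,\,n/\nu\}^{j}\big]=O(1)\qquad\text{for }j\le 2b<h.
\end{equation}

Let $n_0=n_0(d)$ be a sufficiently large constant. For $n<n_0$, let $\cG$ be the empty event. For $n\ge n_0$, let $\cG$ be the event that both of the following hold.
\begin{itemize}
\item $n^{-1-\eps/2}\le t^*\le n^{-1+\eps/2}$.
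\item For every dyadic interval $I\subseteq[0,1]$ of length at least $n^{\eps/2-1}/4$, and every type, the number of players of that type with time in $I$ is between $0.9$ and $1.1$ times its expectation.
\end{itemize}
There are $O(n)$ such intervals. Chernoff bounds and the tail bounds above give, for all $n$,
\begin{equation}\label{eq:bad}
\Pr[\neg\cG]=O(n^{-h\eps/2})=O(n^{-2b}).
\end{equation}
On $\cG$ there is a host, and
\begin{equation}\label{eq:good}
n^{\eps/2}\le n\Delta\le2n^{3\eps/2},\qquad t^*<\Delta/4,\qquad n\le\nu^2 .
\end{equation}
Let $L_x$ be the final size of the global party of host $x$, including $x$, and write $L_0=L_{x_0}$.

\begin{lemma}\label{lem:sizes}
On $\cG$, every global party becomes informed, and $\sum_{x\ne x_0}L_x^d=O(n)$. Moreover, $\E[L_0^d\,\mathbf 1_{\cG}]=O(1)$.
\end{lemma}

\begin{proof}
Assume $\cG$. Consider the windows $W_j=[j\Delta/4,(j+1)\Delta/4)$ for $j\ge0$, and let $\mu=n\Delta/4$. Each window has between $0.18\mu$ and $0.22\mu$ openers, at least $0.27\mu$ timers, at least $0.27\mu$ checkers, and at most $1.1\mu$ players. The number of non-root parties is between $0.08n$ and $0.11n$.

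The root is informed during $W_0$. From then on, every opener joins an empty party if there is one. There are more than $0.11n$ openers in $[\Delta/4,3/4)$, so no party is empty after time $3/4$.

\emph{All parties become informed.} We claim that a party opened in $W_j$ is paired by the end of $W_{j+5}$. By induction, parties opened before $W_j$ are paired before $W_{j+5}$ begins. A timer in $W_{j+5}$ is more than $\Delta$ later than every opener in $W_j$. The corresponding level is at most $K$, so she prefers such an open party to any informed party. Among open parties she chooses the one with the earliest opener. Since the timers in $W_{j+5}$ outnumber the openers in $W_j$, the claim follows.

Every pair thus has a gap smaller than $1.5\Delta$, and hence a level of at least $K$. No level exceeds $K$, as in Lemma~\ref{lem:runs}(a), so all levels equal $K$. Checkers therefore prefer paired parties to informed ones, and serve them in order of their openers. The same induction shows that a party opened in $W_j$ is informed by the end of $W_{j+6}$.

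\emph{Non-root parties.} Consider a rider in $W_j$, with $j\ge16$, who joins an informed party. If every opener in $W_1,\dots,W_{j-7}$ opened a party, at least $0.18(j-7)\mu$ non-root parties are already informed. Otherwise one of these openers found no empty party, and all non-root parties are already informed. At most $\min\{n,\,1.1(j+1)\mu\}$ riders have arrived so far. In both cases, an informed non-root party has on average at most $12.5$ riders, and the rider joins a smallest one.

Hence $L_x\le14+\ell_x$, where $\ell_x$ counts the riders of $x$ in the first $16$ windows. Since $\sum_x\ell_x\le5n\Delta$, \eqref{eq:good} gives
\[
\sum_{x\ne x_0}L_x^d\le2^d\big(14^dn+(5n\Delta)^d\big)=O(n).
\]

\emph{The root.} The root receives no riders once another party is informed. Order all players of $N$ by time. Let $H$ be the rank of the first herald after $t^*$ whose guess is $K$, or $H=n$ if there is none. On $\cG$, empty parties are available until time $2\Delta$. If this herald arrives before then, she informs one of them. In any case, a party opened in $W_1$ is informed by time $2\Delta$. So $L_0\le H+1$ on $\cG$.

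We bound the tail of $H$ without conditioning on $\cG$. Let $2\ell\le n$, and denote the ordered times by $t_{(1)}<t_{(2)}<\cdots$. With probability at most $2^he^{-0.15\ell}$, the first $\ell$ players include fewer than $h$ checkers. With probability at most $2\ell\,2^{-\ell^{1/4}}$, we have $t_{(1)}/t_{(2\ell)}\le2^{-\ell^{1/4}}$.

Condition on all times and on the types of the first $\ell$ players, and suppose that neither event occurs. Each player $i$ of rank $\ell+1,\dots,2\ell$ then satisfies $0\le K-\kappa(t_i)\le\ell^{1/4}+1$. Independently, each is a herald with guess $K$ with probability at least $\frac1{10}(\ell^{1/4}+3)^{-2}$. Thus $\Pr[H>2\ell]$ decays faster than any power of $\ell$, uniformly in $n$, and $\E[H^d]=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Stability was shown in Section~\ref{sec:eq}. Let $\hat C$ be the cost of the worst equilibrium. We bound its expectation separately on $\cG$ and on its complement. All charges of the form $\tau(\cdot)$ together sum to less than $1\le\OPT(1)$.

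\paragraph{Typical case: $\cG$ holds.}
By Lemmas~\ref{lem:structure} and \ref{lem:sizes}, the root uses $P_0$, and the party of every other host $x$ uses $Q_K(x)$. Nobody pays a penalty. The charges on a used edge, apart from the $\tau$-charges, are at most $c_e(\ell_e)+2w_e$. Therefore $\hat C\le1+3\sum_ec_e(\ell_e)$.

Let $E'=\bigcup_{x\ne x_0}(Q_K(x)\setminus R_K(x))$. By \eqref{eq:growth}, Lemma~\ref{lem:route} and $n\le\nu^2$,
\[
\sum_{e\in E'}c_e(\ell_e)\le(2n)^d\cdot n\cdot\OPT(\nu)/M_K\le\OPT(\nu).
\]
For $e\notin E'$ we have $\ell_e\le X_e+L_0\mathbf 1[e\in P_0]$, where $X_e=\sum_{x\ne x_0}L_x\mathbf 1[e\in R_K(x)]$. The root contributes $\sum_{e\in P_0}c_e(L_0)\le(2L_0)^d\OPT(1)$. By Lemma~\ref{lem:sizes}, the expectation of this term on $\cG$ is $O(\OPT(1))$.

To bound the terms $c_e(X_e)$, condition on all times, types and guesses. These determine $\cG$, $K$ and the party sizes, and they are independent of the paths $R_k(x)$. Let $f_e$ be the load of $e$ in the optimal profile for $\nu$ players. If $f_e=0$, then $X_e=0$. Otherwise the indicators in $X_e$ are independent with mean $f_e/\nu$. Expand $X_e^d$ and group the terms by the partition $\pi$ of $\{1,\dots,d\}$ that records which hosts coincide. This gives
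\[
\E[X_e^d]\le\sum_\pi\prod_{B\in\pi}\Big(\frac{f_e}\nu\sum_{x\ne x_0}L_x^{|B|}\Big)=O\big(\max\{1,nf_e/\nu\}^d\big),
\]
by Lemma~\ref{lem:sizes}. With \eqref{eq:growth} and $f_e\ge1$, we obtain $\E[c_e(X_e)]=O(\max\{1,n/\nu\}^d)\,c_e(f_e)$.

Now sum over the edges, and use $\OPT(\nu)\le2^d\max\{1,\nu/n\}^d\,\OPT(n)$. After removing the conditioning, \eqref{eq:moments} yields
\[
\E[\hat C\,\mathbf 1_{\cG}]=O\Big(\E\big[\max\{\nu/n,n/\nu\}^d\big]\Big)\cdot\OPT(n)=O(\OPT(n)).
\]

\paragraph{Atypical case: $\cG$ fails.}
By Lemmas~\ref{lem:route} and \ref{lem:structure}, the used edges have total weight at most
\[
\OPT(1)+n\,\OPT(\nu)=O\big((n+\nu)^{d+1}\big)\OPT(1).
\]
Nobody pays $Y_1$, $Y_2$ or $Y_3$. So the charges on a used edge, apart from the $\tau$-charges, are at most
\[
n\,c_e(n)+2w_e+nM_K^2w_e=O\big((n+\nu)^{4d+5}\big)w_e .
\]
Both bounds also hold when $N$ has no host. Hence $\hat C=O((n+\nu)^b)\OPT(1)$. By the Cauchy--Schwarz inequality, \eqref{eq:moments} and \eqref{eq:bad},
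\[
\E[\hat C\,\mathbf 1_{\neg\cG}]=O\Big(\E\big[(n+\nu)^{2b}\big]^{1/2}\Pr[\neg\cG]^{1/2}\Big)\OPT(1)=O(\OPT(1)).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:ext}
Suppose that all costs are $d$-doubling.
\begin{enumerate}
\item[(a)] If the players belong to $k$ source--sink pairs and each edge sees the pairs of its users, there is a stable randomized protocol with PoA at most $2^dk^{d+1}C_d$.
\item[(b)] In a symmetric game, for every prior distribution on player sets, there is a stable \emph{deterministic} protocol whose expected ratio of worst equilibrium cost to optimal cost is at most $C_d$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), run the protocol separately for each pair, with costs $(2k)^dc_e$. The $k$ games do not interact. By \eqref{eq:growth}, the shares of the pair with the largest load on $e$ already cover the cost of $e$. Under the original costs, the optimum for each pair is at most the joint optimum. For (b), average Theorem~\ref{thm:main} over the prior and fix a best outcome of the coins.
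\end{proof}

\section{Games with General Costs beyond Series-Parallel Networks}\label{sec:lower}

We now show that some growth condition is necessary, even when the number of players is almost known. The difficulty is that a protocol can give different priorities on different edges. It can also lure a player away from a bad profile by charging her nothing on an overloaded edge. Our network is designed to defeat both devices.

\begin{theorem}\label{thm:lower}
There are a directed acyclic network and absolute constants $R,\gamma>0$ such that the following holds. For every $T\ge2$ there are positive convex costs, with $c_e(2\ell)\le2T^4c_e(\ell)$, for which every stable randomized protocol on a universe of at least $R$ players has expected PoA at least $\gamma T$ on some set of $2$, $3$, $4$ or $5$ players.
\end{theorem}

Once its prediction is fixed, a protocol with predictions is an ordinary protocol. So the theorem applies with $\hat n=3$ and error $\delta\le2$. Taking $T=2^{(d-1)/4}$ gives the lower bound $\Omega(2^{d/4})$ for $d$-doubling costs.

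\paragraph{The Network.}
Each edge has a \emph{grade} $j$, and its cost is $c(\ell)=T^j+(\ell-1)T^4$ for $\ell\ge1$. These costs are convex and satisfy the stated growth bound. The network consists of two parts in parallel between $s$ and $t$.

The first part has six edges $e_i=(u_i,v_i)$, for $0\le i\le5$, with $u_0=u_1=s$ and $v_4=v_5=t$. These edges and the links $(v_i,u_{i+2})$, for $0\le i\le3$, have grade $0$. The links $(v_i,u_{i+3})$, for $0\le i\le2$, and the edges $(s,u_2)$ and $(v_3,t)$ have grade $1$. A path through this part is described by the indices of the edges $e_i$ that it visits. It starts in $\{0,1,2\}$, takes steps of $2$ or $3$, and ends in $\{3,4,5\}$. The only paths of grade $0$ are $A=(0,2,4)$ and $B=(1,3,5)$. The three \emph{rails} $(0,3)$, $(1,4)$ and $(2,5)$ are edge-disjoint.

The second part is a Braess network. The path $D=s\to y\to z\to t$ has three edges of grade $2$, and the edges $(s,z)$ and $(y,t)$ have grade $3$.

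Two players can use $A$ and $B$, and three can use the rails. A fourth can be added on $D$. Five can use the rails together with $s\to y\to t$ and $s\to z\to t$. Hence $\OPT(n)\le10T^{n-2}$ for $2\le n\le5$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $R$ players, linearly ordered, and consider a deterministic stable protocol. We show that some subset of size between $2$ and $5$ has an equilibrium of cost at least $T/20$ times its optimum. Suppose not. Then for $2\le n\le 5$, every equilibrium of $n$ of these players costs less than $T^{n-1}/2$. In particular, its paths are edge-disjoint.

When two players share an edge, say that one of them is \emph{barred} there if her share is at least $T^3/2$. At least one of them is barred. The \emph{lone price} of a path for a player is what she pays when she is the only user of its edges.

If $R$ is large enough, the pigeonhole principle and Ramsey's theorem give five players with the following two properties. First, on every edge, whether the larger or the smaller member of a pair is barred does not depend on the pair. Second, each of three statements holds for all five players or for none: the lone price of $A$ is below $T/2$; that of $B$ is below $T/2$; that of $D$ is below $T^3/2$. From now on we use only these five players.

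\paragraph{Consequences of efficiency.}
An equilibrium of two players costs less than $T/2$, so it has one player on $A$ and one on $B$. An equilibrium of four players avoids grade $3$. It uses all four remaining edges out of $s$, so someone is alone on $D$. All three statements about lone prices therefore hold.

An equilibrium of five players uses all five edges out of $s$. So one player uses $s\to z\to t$ and another uses $s\to y\to t$. By switching to $D$, either of them would save at least $T^3$, and would pay less than $T^3/2$ on $(y,z)$. The first must therefore be barred on $(s,y)$, and the second on $(z,t)$. Thus one edge of $D$ bars the larger member of a pair, and another bars the smaller. \emph{No player can join another on $D$ for less than $T^3/2$.}

\paragraph{Blocking a third player.}
Give each $e_i$ a sign $\sigma_i$, chosen so that $+$ implies that it bars the larger member of a pair, and $-$ implies that it bars the smaller. We will put a player $p$ on $A$, a player $q$ on $B$, and a player $x$ on $D$. Let $\alpha$ be $+$ if $x>p$ and $-$ otherwise, and define $\beta$ likewise with $q$. Then $x$ would be barred on each even $e_i$ with $\sigma_i=\alpha$, and on each odd $e_i$ with $\sigma_i=\beta$.

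We claim that $(\alpha,\beta)$ can be chosen so that every path through the first part contains such an edge, and so that $A$ and $B$ each contain one. The second requirement is the special case of the first for the paths $A$ and $B$.

If $\sigma_i=\sigma_{i+2}$ for some $i$, choose $\alpha$ and $\beta$ to match the signs of $e_i,e_{i+1},e_{i+2}$. No path can skip three consecutive indices. Otherwise $\sigma_i\ne\sigma_{i+2}$ for all $i$, so every path with a step of $2$ is blocked for every choice. The remaining paths are the three rails. Each has one even and one odd index, and so is unblocked for exactly one of the four choices of $(\alpha,\beta)$. Some choice blocks all three, which proves the claim.

\paragraph{A bad equilibrium.}
Choose three players realizing this $(\alpha,\beta)$. Player $x$ pays less than $T^3/2$ on $D$. Every other path has an edge on which she is barred, or an unused edge of grade $3$. So she does not deviate.

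Players $p$ and $q$ each pay less than $T/2$. They do not move to $D$, nor to a path with an edge of grade $1$ or $3$, since all such edges are unused. It remains to ensure that neither moves to the other's path.

If $\alpha=\beta$, both lie on the same side of $x$, and we are free to exchange their names. We place them as in an equilibrium of their two-player game, so neither wants to move. If $\alpha\ne\beta$, then $x$ lies between them. So $q$ is on the same side of $p$ as $x$ is, and $q$ is barred on the edge of $A$ that bars $x$. Symmetrically, $p$ is barred on an edge of $B$.

We have found an equilibrium of three players that costs at least $3T^2$, which is a contradiction.

Finally, consider a randomized protocol. For every outcome, one of at most $R^5$ fixed sets has ratio at least $T/20$. So one of these sets has expected ratio at least $T/(20R^5)$.
\end{proof}

\section{Conclusion and Future Directions}

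For symmetric games on general networks, the best price of anarchy of randomized resource-aware protocols with $d$-doubling costs lies between $\Omega(2^{d/4})$ and $C_d$. The upper bound needs no information about the demand, and the lower bound survives an almost perfect prediction.

Several questions remain. We do not know whether Theorem~\ref{thm:main} can be made deterministic without a prior, or whether $C_d=2^{O(d)}$ is attainable; we made no attempt to optimize it. Theorem~\ref{thm:lower} uses edge directions, and its undirected analogue is open. Our upper bound is an existence result for pure equilibria. It uses optimal routings and very large penalties off equilibrium, and it says nothing about the convergence of dynamics. Finally, the bound of Corollary~\ref{cor:ext} grows with the number of source--sink pairs, and some such growth is unavoidable for deterministic protocols \cite{CGLS20}. Players can estimate the volume of their own traffic, as we have shown, but not the traffic of pairs they never meet. This is where predictions may be most useful on general networks.

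\end{document}
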